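\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\from}{\colon}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\title[Harmonic approximation in the Heisenberg group]{Harmonic approximation of area-minimizing surfaces in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Young introduced an intrinsic Dirichlet energy for graphs in the three-dimensional Heisenberg group, constructed energy-minimizing cones that are limits of stretched area-minimizing surfaces, and conjectured that flat minimal surfaces can in general be approximated by harmonic graphs. We prove this for area-minimizing surfaces, together with its converse. Every sequence of increasingly stretched perimeter minimizers of bounded height subconverges to an energy-minimizing intrinsic Lipschitz graph, and locally, every energy-minimizing graph is such a limit. The main step is an interior gradient estimate for minimizers that are only known to be bounded and of finite energy. We also show that small excess in a fixed ball cannot replace the height bound, which answers a question of Young.
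\end{abstract}
\maketitle

\section{Introduction}

If an area-minimizing hypersurface in $\R^n$ lies in a thin slab and we stretch the slab to unit thickness, the result is close to the graph of a harmonic function. Conversely, every harmonic function arises locally in this way. In this paper, we prove both statements in the three-dimensional Heisenberg group $\HH$, where the limiting problem is nonlinear and has singular solutions.

That problem was identified by Young \cite{Young}, who defined the intrinsic Dirichlet energy of a graph in $\HH$. He constructed a family of singular energy-minimizing cones $\Lambda_K$ \cite[Thm.~1.2]{Young} and showed that each is a limit of stretched copies of area-minimizing cones of Nicolussi Golo and Ritor\'e \cite{NGR}; see \cite[Prop.~1.3]{Young}. He conjectured that harmonic graphs approximate flat minimal surfaces in general. The obstacle he pointed out is that stretching destroys the Lipschitz bounds in Monti's approximation theorem \cite{Mon14}. Only a bound on the energy survives, and little is known about functions of finite energy.

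We need some notation to state our results. We write points of $\HH$ as $(x,t,y)$, in coordinates where the horizontal left-invariant fields are
$$X=\partial_x+y\partial_t,\qquad Y=\partial_y.$$
Let $V_0=\{y=0\}=\R^2$, with Lebesgue measure $\mu$, so that $\HH=V_0\times\R$. Let $Q_r=(-r,r)^2\subset V_0$. The letter $U$ always denotes an open subset of $V_0$. The intrinsic graph of $f\from U\to\R$ is $\Gamma_f=\{y=f(x,t)\}$, its epigraph is $\Gamma_f^+=\{y>f(x,t)\}$, and its intrinsic gradient and energy are
$$\nabla_ff=\partial_xf+\partial_t\Big[\frac{f^2}{2}\Big],\qquad \cE_U(f)=\frac12\int_U(\nabla_ff)^2\ud\mu.$$
We use the term \emph{intrinsic Lipschitz} in the local sense. An intrinsic Lipschitz function is \emph{energy-minimizing} if its energy cannot be lowered by an intrinsic Lipschitz modification on a compact set. Such functions are contact harmonic in the sense of \cite{Young}.

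The stretch automorphisms are $s_{a,b}(x,t,y)=(ax,abt,by)$. For $r\ge1$ and $\epsilon=r^{-2}$, we call $E$ an \emph{$\epsilon$--minimizer} in an open set $W\subset\HH$ if $s_{r,r^{-1}}(E)$ is perimeter-minimizing in $s_{r,r^{-1}}(W)$. A set $E\subset U\times\R$ has \emph{height at most $h$} if $\{y>h\}\subset E\subset\{y>-h\}$. Here and below, sets are compared up to null sets. We say that $E_i\to\Gamma_f^+$ \emph{locally uniformly} if for each $\delta>0$ and each compact $K\subset U$, we have $\Gamma_{f+\delta}^+\subset E_i\subset\Gamma^+_{f-\delta}$ over $K$ for all large $i$.

\begin{thm}[Harmonic approximation]\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $\epsilon_i=r_i^{-2}\to0$ and let $E_i$ be $\epsilon_i$--minimizers in $U\times\R$ of height at most $h$. Then a subsequence converges locally uniformly to $\Gamma_f^+$, where $f$ is an energy-minimizing intrinsic Lipschitz function on $U$. Along this subsequence, if $D\Subset U$ is open and $\mu(\partial D)=0$, the perimeter of $s_{r_i,r_i^{-1}}(E_i)$ in $s_{r_i,r_i^{-1}}(D\times\R)$ is
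$$r_i\,\mu(D)+r_i^{-3}\cE_D(f)+o(r_i^{-3}).$$
\item Conversely, let $f$ be an energy-minimizing intrinsic Lipschitz function on $U$ and let $U'\Subset U$ be open. There are $\epsilon$--minimizers $E_\epsilon$ in $U'\times\R$, of uniformly bounded height, that converge locally uniformly to $\Gamma_f^+$ as $\epsilon\to0$.
\end{enumerate}
\end{thm}

Thus the two properties that Young proved for the cones $\Lambda_K$ are locally equivalent for every graph. In part (1), the $E_i$ need not be epigraphs, $h$ need not be small, and nothing is assumed about the excess.

A priori, the limit in part (1) has only finite energy. We say that a locally bounded measurable function $f$ has \emph{locally finite energy} if $X\one_{\Gamma_f^+}=-g\cdot Y\one_{\Gamma_f^+}$ for some $g\in L_2^{\mathrm{loc}}(U)$. In this case $g=\nabla_ff$. The next theorem shows that minimizers in this class are intrinsic Lipschitz.

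\begin{thm}[Regularity]\label{thm:reg}
Let $f$ have locally finite energy on $U$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cE_K(f)\le\cE_K(f')$ whenever $K\subset U$ is compact, $f'$ has locally finite energy, and $f'=f$ outside $K$.
\item[(b)] The same holds, with strict inequality unless $f'=f$ almost everywhere.
\item[(c)] $f$ agrees almost everywhere with an energy-minimizing intrinsic Lipschitz function.
\end{enumerate}
If these hold on $U=(-a,a)\times(-b,b)$ and $|f|\le h$, then, for a universal constant $C$,
\begin{equation}\label{eq:gradient}
|\nabla_ff|\le C\Big(\frac ha+\frac{h^2}{b}\Big)\qquad\text{a.e.\ on }\Big(-\frac a2,\frac a2\Big)\times\Big(-\frac b2,\frac b2\Big).
\end{equation}
\end{thm}

In particular, each $\Lambda_K$ is a strict minimizer among all competitors of finite energy. The estimate is sharp up to the constant. The plane $f=hx/a$ has gradient $h/a$, and the herringbone surface $f=h\sign(t)\sqrt{|t|/b}$, which is energy-minimizing by \cite{Young}, has gradient $\pm h^2/(2b)$. The second example also shows that $\nabla_ff$ need not be continuous.

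Young also posed a version of the approximation problem in terms of the excess
$$\Exc_{B(p,k)}(E,Y)=k^{-3}\int_{B(p,k)}|\nu_E-Y|^2\ud|\partial E|,$$
where $B(p,k)$ is a Carnot--Carath\'eodory ball. He asked \cite[Question~1.4]{Young} whether there are $c$ and $k$ such that $\epsilon_i$--minimizers in $B(\mathbf 0,k)$, with $\epsilon_i\to0$ and excess less than $c$, always subconverge to a set whose boundary is energy-minimizing or contact harmonic in $B(\mathbf0,1)$. The answer is no, because thin spikes that leave the ball can pull on the surface.

\begin{thm}\label{thm:example}
For all $c,k>0$, there are $\theta>0$, $\epsilon_i\to0$, and $\epsilon_i$--minimizers $E_i$ in $B(\mathbf0,k)$ such that $\Exc_{B(\mathbf0,k)}(E_i,Y)<c$ and $E_i\to\{y>\theta|x|\}$ in $L_1$. The graph $y=\theta|x|$ is neither energy-minimizing nor contact harmonic in any neighborhood of $\mathbf0$.
\end{thm}

The answer becomes yes if the excess is measured before stretching, in a box that is taller by a logarithmic factor. This follows from Theorem~\ref{thm:main} and the next result. We write $\partial E$ for the support of the perimeter measure.

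\begin{thm}[Height estimate]\label{thm:height}
There are $c,k>0$ with the following property. Let $r\ge1$, $\epsilon=r^{-2}$, and
$W=Q_k\times\big(-k\log\frac2\epsilon,\,k\log\frac2\epsilon\big)$. Let $E$ be an $\epsilon$--minimizer in $W$ with $\mathbf0\in\partial E$, and suppose that $E'=s_{r,r^{-1}}(E)$ satisfies
$$\int_{s_{r,r^{-1}}(W)}|\nu_{E'}-Y|^2\ud|\partial E'|\le cr^{-3}.$$
Then $\{y>\frac12\}\subset E\subset\{y>-\frac12\}$ in $Q_1\times(-1,1)$.
\end{thm}

We do not claim that the logarithm is optimal.

Apart from \cite{Young}, the closest earlier results concern the groups $\HH^n$ with $n\ge2$. There, Monti \cite{Mon15} showed that Lipschitz approximations of a minimizer, divided by the square root of the excess, subconverge weakly. Yu \cite{Yu} corrected the equation for the limit, which is linear and, unless one assumes a stronger form of minimality, of third order. Monti and Vittone \cite{MV15} bounded the height by a power of the excess when $n\ge2$; that bound fails in $\HH$. Regularity theorems for minimal intrinsic graphs in $\HH$, such as \cite{CCM,NGSC,MVia}, start from graphs that are Lipschitz in the Euclidean sense or have some other a priori regularity.

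Our proof of \eqref{eq:gradient} does not use a differential equation. It counts nodal domains on comparison surfaces, as Rad\'o \cite{Rado} and Finn \cite{Finn} did for minimal graphs in $\R^3$. Our comparison surfaces are unions of horizontal lines of slope $1$. If one such line crosses a minimizer in the wrong direction, then each comparison surface containing it has a winding number. We slide the comparison surface until it is reversed near the line and find that this integer must be $\frac12$. The spikes in Theorem~\ref{thm:example} are modeled on the ``strange term'' of Cioranescu and Murat \cite{CM}.

\subsection{Outline of paper}
Section~\ref{sec:prelims} places the perimeter and the energy in one family of convex functionals. In Section~\ref{sec:limits}, we show that limits of $\epsilon$--minimizers are continuous minimizers of finite energy. Section~\ref{sec:gradient} contains the gradient estimate, and Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:main} and \ref{thm:reg}. We prove Theorems~\ref{thm:example} and \ref{thm:height} in Section~\ref{sec:excess}.

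\section{Preliminaries}\label{sec:prelims}

\subsection{The Heisenberg group}
Our coordinates are related to the exponential coordinates $(x,y,z)$ of \cite{Young} by $t=\frac{xy}{2}-z$. The group law is
$$(x_0,t_0,y_0)\cdot(x,t,y)=(x_0+x,\ t_0+t+y_0x,\ y_0+y).$$
Let $\Pi(x,t,y)=(x,t)$ and let $|A|$ be the Lebesgue measure of $A\subset\HH$.

A function $u$ is locally BV if $Du=(Xu,Yu)$ is a Radon measure. For a set of locally finite perimeter, $D\one_E=\nu_E|\partial E|$. We use three facts from \cite{FSSC,GN}: the compactness of BV in $L_1^{\mathrm{loc}}$, the coarea formula $|Du|=\int|D\one_{\{u>s\}}|\ud s$, and the Sobolev inequality $\|u\|_{4/3}\le C|Du|(\HH)$ for compactly supported $u$. We also use the standard density estimate \cite{SCV}: if $E$ minimizes perimeter in $B(p,\rho)$ and $p\in\partial E$, then $E$ and its complement each occupy a definite fraction of $B(p,\rho)$.

\subsection{Perimeter and energy}
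For $0<\epsilon\le1$, let
$$\Phi_\epsilon(a,b)=\epsilon^{-2}\big(\sqrt{\epsilon^2a^2+b^2}-b\big).$$
As $\epsilon$ decreases to $0$, this increases to the function $\Phi_0$ that equals $\frac{a^2}{2b}$ when $b>0$, vanishes at the origin, and is infinite elsewhere. Each $\Phi_\epsilon$ is nonnegative, convex, and positively $1$--homogeneous, hence subadditive. For $\epsilon\in[0,1]$, let $F_\epsilon(u)$ be the measure $\Phi_\epsilon(Du)$ and let $F_\epsilon(u;A)$ be its value on $A$. We write $F_\epsilon(E)$ for $F_\epsilon(\one_E)$, and when $A\subset V_0$, we write $F_\epsilon(u;A)$ for $F_\epsilon(u;A\times\R)$. These measures have the following properties.

\emph{Coarea.} Since $Du=\int D\one_{\{u>s\}}\ud s$ with no cancellation, almost every level set has normal $Du/|Du|$. Thus $\Phi(Du)=\int\Phi(D\one_{\{u>s\}})\ud s$ for every nonnegative $1$--homogeneous Borel function $\Phi$. Taking $u=\one_E+\one_G$ gives
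\begin{equation}\label{eq:lattice}
F_\epsilon(E\cap G)+F_\epsilon(E\cup G)\le F_\epsilon(E)+F_\epsilon(G).
\end{equation}
Since $F_\epsilon(\{y>a\})=0$, \emph{truncating} a set, i.e., taking its union or intersection with $\{y>a\}$, does not increase $F_\epsilon$.

\emph{Compactness.} We have $|D\one_E|=F_1(E)+Y\one_E$. So, if $\zeta\ge0$ is locally Lipschitz and $\zeta\one_E$ has compact support, then
\begin{equation}\label{eq:perbound}
\int\zeta\ud|D\one_E|\le\int\zeta\ud F_\epsilon(E)+\int_E|Y\zeta|.
\end{equation}
Hence any sequence with $F_{\epsilon_i}(E_i)$ locally bounded subconverges in $L_1^{\mathrm{loc}}$.

\emph{Semicontinuity.} If $E_i\to E$ in $L_1^{\mathrm{loc}}$ and $\epsilon_i\to\epsilon$, then $F_\epsilon(E;W)\le\liminf F_{\epsilon_i}(E_i;W)$ for open sets $W$. The same holds for integrals of nonnegative continuous functions. This follows from convexity and the monotonicity in $\epsilon$.

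If $\epsilon=r^{-2}$, $s=s_{r,r^{-1}}$, and $E'=s(E)$, a change of variables gives
\begin{equation}\label{eq:stretch}
\begin{aligned}
|\partial E'|(s(A))&=r\cdot Y\one_E(A)+r^{-3}F_\epsilon(E;A),\\
\int_{s(A)}|\nu_{E'}-Y|^2\ud|\partial E'|&=2r^{-3}F_\epsilon(E;A).
\end{aligned}
\end{equation}
Modifying $u$ in a compact set $K$ changes neither $Xu(K)$ nor $Yu(K)$. The following definition therefore agrees with the earlier one when $\epsilon>0$.

\begin{defn}
Let $\epsilon\in[0,1]$. A set $E$ is an \emph{$\epsilon$--minimizer} in $W$ if $F_\epsilon(E)$ is locally finite in $W$ and $F_\epsilon(E;K)\le F_\epsilon(G;K)$ whenever $K\subset W$ is compact and $G$ is a set of locally finite perimeter that agrees with $E$ outside $K$.
\end{defn}

By coarea, we may also use BV functions with values in $[0,1]$ as competitors. By truncation, a set of height at most $h$ that is an $\epsilon$--minimizer in $U\times(-h',h')$ for some $h'>h$ is an $\epsilon$--minimizer in $U\times\R$.

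\subsection{Automorphisms}\label{sec:autos}
Left translations and the map $E\mapsto\HH\setminus s_{-1,-1}(E)$ preserve each $F_\epsilon$. We call this map the \emph{flip}; it exchanges the two sides of a surface. For $a\ne0$ and $b>0$,
$$F_{|a|\epsilon}(s_{a,1}(E);s_{a,1}(A))=F_\epsilon(E;A),\qquad F_0(s_{1,b}(E);s_{1,b}(A))=b^3F_0(E;A).$$
In particular, $F_0$ is invariant under the Euclidean scalings $s_{a,1}$ of $V_0$.

\subsection{Intrinsic graphs}\label{sec:graphs}
Suppose that $E$ has bounded height and $F_0(E)$ is locally finite. Then $Y\one_E\ge0$, so $E=\Gamma_f^+$ for a bounded $f$, and $Y\one_E$ is the lift of $\mu$ to $\Gamma_f$. Moreover, $X\one_E=-g\cdot Y\one_E$ with $F_0(E;K)=\frac12\int_Kg^2\ud\mu$, and integrating in $y$ shows that $g=\nabla_ff$. Thus, for bounded $f$, condition (a) of Theorem~\ref{thm:reg} says that $\Gamma_f^+$ is a $0$--minimizer.

We use two known results. First, $f$ has an intrinsic Lipschitz representative if and only if it has locally finite energy and $g\in L_\infty^{\mathrm{loc}}$. The forward direction follows from the smooth approximation theorem \cite[Thm.~1.7]{CMPSC}. The converse is the theorem of Monti and Vittone \cite{MV12} that a set whose normal has $Y$--component bounded below by a positive constant is bounded by an intrinsic Lipschitz graph.

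Second, by Young's first variation formula \cite[Thm.~1.5]{Young}, a contact harmonic intrinsic Lipschitz function, and in particular an energy-minimizing one, satisfies
\begin{equation}\label{eq:fvf}
\int_U g\cdot\big(\partial_x^2w+2f\partial_x\partial_tw+f^2\partial_t^2w\big)+\frac32g^2\cdot\partial_tw\ud\mu=0
\end{equation}
for all $w\in C_c^\infty(U)$. This is his condition $\int B_2(f,w)\ud\mu=0$ in our coordinates.

\begin{lemma}\label{lem:liouville}
Let $I$ be an open interval and let $E\subset V_0\times I$ satisfy $F_1(E)=0$. Then $E=\{y>a\}$ for some $a\in[\inf I,\sup I]$.
\end{lemma}
\begin{proof}
We have $Y\one_E\ge0$ and $X\one_E=0$. So, after we discard a null set of $y$'s, the slices $E^y\subset V_0$ increase with $y$, and $E^y$ is invariant under translations in the direction $(1,y)$. Let $y<y'$. If $E^y$ and $V_0\setminus E^{y'}$ both had positive measure, then by Fubini's theorem so would their intersection, which is impossible.
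\end{proof}

\section{Limits of stretched minimizers}\label{sec:limits}

In this section, we prove Theorem~\ref{thm:main}(1) apart from the Lipschitz regularity of the limit. We begin with a De Giorgi iteration whose constants do not depend on $\epsilon$.

\begin{lemma}\label{lem:DG}
Let $K\subset U$ be compact and let $h,\delta>0$. There are a compact $K'\subset U$ and $C,\beta>0$ such that for every $\epsilon\in[0,1]$ and every $\epsilon$--minimizer $E$ in $U\times\R$ of height at most $h$:
\begin{enumerate}
\item $F_\epsilon(E;K)\le C$;
\item if $a\le h+1$ and $|E\cap(K'\times(-\infty,a))|<\beta$, then $E\cap(K\times(-\infty,a-\delta))$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi\ge0$ be a smooth function on $U$ that vanishes on $K$ and equals $2h+2$ outside a compact set $K'$. Let $w=y+\psi$ and $m(a)=|E\cap\{w<a\}|$. The set $E\cap\{w<h+1\}$ lies in $K'\times[-h,h+1]$, where $Yw=1$ and $|Xw|\le L$ for some $L$.

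For $a<a'\le h+1$, let $\zeta$ be $1$ on $\{w\le a\}$, $0$ on $\{w\ge a'\}$, and affine in $w$ in between. The competitor $(1-\zeta)\one_E$ has gradient $(1-\zeta)D\one_E-\one_ED\zeta$, so minimality gives
$$\int\zeta\ud F_\epsilon(E)\le\int_E\Phi_0(-D\zeta)\le\frac{L^2}{2}\cdot\frac{m(a')}{a'-a}.$$
Taking $a=h$ and $a'=h+1$ proves (1). By \eqref{eq:perbound} and the Sobolev inequality for $\zeta\one_E$,
$$m(a)^{3/4}\le C\frac{m(a')}{a'-a}.$$
For $a$ as in (2), the numbers $m_j=m(a-\delta+2^{-j}\delta)$ thus satisfy $m_0<\beta$ and $m_{j+1}\le(C2^{j+1}m_j/\delta)^{4/3}$. If $\beta$ is small enough, then $m_j\le16^{-j}\beta$ by induction, so $m(a-\delta)=0$.
\end{proof}

Applying (2) to the sets and their flips, on discs where $f$ is nearly constant, gives the following.

\begin{cor}\label{cor:uniform}
Let $\epsilon_i\in[0,1]$ and let $E_i$ be $\epsilon_i$--minimizers in $U\times\R$ of height at most $h$. If $E_i\to\Gamma_f^+$ in $L_1^{\mathrm{loc}}$ and $f$ is continuous, then the convergence is locally uniform.
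\end{cor}

\begin{cor}\label{cor:continuous}
If $f$ is bounded and $\Gamma_f^+$ is a $0$--minimizer in $U\times\R$, then $f$ has a continuous representative.
\end{cor}
\begin{proof}
Let $v_0\in U$ and $f_\rho(v)=f(v_0+\rho v)$. Then $\Gamma^+_{f_\rho}$ is a $0$--minimizer, and for every $R$, we have $\cE_{Q_R}(f_\rho)=\cE_{v_0+Q_{\rho R}}(f)\to0$ as $\rho\to0$. By compactness and Lemma~\ref{lem:liouville}, the $f_\rho$ subconverge to a constant, and by Corollary~\ref{cor:uniform}, they do so in $L_\infty(Q_1)$. Hence the essential oscillation of $f$ on $v_0+Q_\rho$ tends to zero, for every $v_0$.
\end{proof}

To pass minimality to the limit, we must glue competitors. A direct cut creates a wall in the $Y$--direction, which has infinite energy. We avoid this by interpolating between characteristic functions and adding a small function that increases in $y$. A function $u\from U\times\R\to[0,1]$ has height at most $h$ if $u=0$ on $\{y<-h\}$ and $u=1$ on $\{y>h\}$.

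\begin{lemma}\label{lem:glue}
Let $\one_E$ and $u$ be locally BV and of height at most $h$. Let $\eta\in C_c^\infty(U;[0,1])$, $K=\supp\eta$, $\epsilon\in[0,1]$, and $\delta\in(0,1)$. There is a set $G$ of height at most $h$ that agrees with $E$ outside $K\times\R$ and satisfies
\begin{multline*}
(1-\delta)F_\epsilon(G;K)\le\int\eta\ud F_\epsilon(u)+\int_{K\times\R}(1-\eta)\ud F_\epsilon(E)\\
+\frac{C(\eta,h)}{\delta}\int_{\{0<\eta<1\}\times\R}|u-\one_E|.
\end{multline*}
If $E$ is an intrinsic Lipschitz epigraph, $u$ is smooth, and $Yu\ge0$, then $G$ can be taken to be an intrinsic Lipschitz epigraph.
\end{lemma}
\begin{proof}
Let $\kappa(y)$ be $0$ for $y\le-h-1$, $1$ for $y\ge h+1$, and affine in between. Let $v=\eta u+(1-\eta)\one_E+\delta\kappa$. Then
$$Dv=\eta Du+(1-\eta)D\one_E+\big((u-\one_E)X\eta,\ \delta\kappa'\big).$$
By subadditivity and the bound $\Phi_\epsilon\le\Phi_0$, the quantity $F_\epsilon(v;K)$ is at most the right side of the desired inequality. For $s\in(\delta,1)$, the set $\{v>s\}$ has height at most $h$ and agrees with $E$ outside $K\times\R$. By coarea, it satisfies the inequality for a set of $s$ of positive measure.

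Under the extra hypotheses, the formula for $Dv$ shows that on each compact set, $|Xv|\le L\cdot Yv$ for some $L$. By coarea with $\Phi(a,b)=(|a|-Lb)_+$, almost every $\{v>s\}$ satisfies the same bound, so it is an intrinsic Lipschitz epigraph.
\end{proof}

\begin{prop}\label{prop:closed}
Let $\epsilon_i\to0$ and let $E_i$ be $\epsilon_i$--minimizers in $U\times\R$ of height at most $h$. Then a subsequence converges in $L_1^{\mathrm{loc}}$ to a $0$--minimizer $E$, and $\Pi_*F_{\epsilon_i}(E_i)\to\Pi_*F_0(E)$ weakly.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:DG}(1), a subsequence converges to a set $E$ with $F_0(E)$ locally finite. Let $G$ agree with $E$ outside a compact set $K_0$, and let $\eta\in C^\infty_c(U;[0,1])$ equal $1$ on $\Pi(K_0)$. After increasing $h$, we apply Lemma~\ref{lem:glue} to $E_i$ and $u=\one_G$. The last integral in the lemma tends to zero. Using the minimality of $E_i$ and letting $i\to\infty$ and then $\delta\to0$, we get
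$$\int\eta\ud F_0(E)\le\liminf_i\int\eta\ud F_{\epsilon_i}(E_i)\le\limsup_i\int\eta\ud F_{\epsilon_i}(E_i)\le\int\eta\ud F_0(G).$$
So $E$ is a $0$--minimizer. Taking $G=E$ and $\eta$ arbitrary proves the convergence of measures.
\end{proof}

\begin{prop}\label{prop:nogap}
If $f$ is a bounded energy-minimizing intrinsic Lipschitz function on $U$, then $E=\Gamma_f^+$ is a $0$--minimizer in $U\times\R$.
\end{prop}
\begin{proof}
Let $G$ and $\eta$ be as in the previous proof. We may suppose that $F_0(G)$ is locally finite. For mollifiers $\rho_j$, define $u_j(p)=\int\one_G(qp)\rho_j(q)\ud q$ over a neighborhood of $K=\supp\eta$. These functions are smooth, have uniformly bounded height, and converge to $\one_G$ in $L_1^{\mathrm{loc}}$. Since $X$ and $Y$ are left-invariant, $Yu_j\ge0$, and Jensen's inequality gives $\limsup\int\eta\ud F_0(u_j)\le\int\eta\ud F_0(G)$. Lemma~\ref{lem:glue}, applied to $E$ and $u_j$, produces intrinsic Lipschitz competitors. Therefore
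$$(1-\delta)F_0(E;K)\le\int\eta\ud F_0(G)+\int_{K\times\R}(1-\eta)\ud F_0(E)=F_0(G;K)$$
for every $\delta\in(0,1)$.
\end{proof}

\section{The gradient estimate}\label{sec:gradient}

This section is devoted to the following normalized form of \eqref{eq:gradient}.

\begin{prop}\label{prop:gradient}
There is an $R>0$ such that if $f\from Q_R\to(-1,1)$ is continuous and $E=\Gamma_f^+$ is a $0$--minimizer in $Q_R\times\R$, then $\nabla_ff\le1$ almost everywhere on $Q_1$.
\end{prop}

Fix such an $f$, with $R\ge8$ to be chosen. Let $g=\nabla_ff$ and $V=X+Y$, so that $V\one_E=(1-g)Y\one_E$. The integral curve of $V$ through $v\in V_0$ is the horizontal line
$$\ell_v(s)=\big(v+(s,\tfrac{s^2}2),\,s\big).$$
The coordinates $(v,s)$ preserve volume, and $V=\partial_s$ in these coordinates. For $v\in Q_{R/4}$ and $s\in[-1,1]$, let
$$\phi_v(s)=f\big(v+(s,\tfrac{s^2}2)\big)-s.$$
Then $\phi_v(-1)>0>\phi_v(1)$, and $\ell_v(s)\in E$ exactly when $\phi_v(s)<0$. We call $v$ \emph{bad} if there are $s<s'$ with $\phi_v(s)<0<\phi_v(s')$, and \emph{good} otherwise. Our goal is to show that $0$ is good.

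\begin{lemma}\label{lem:few}
The set of bad points in $Q_{R/4}$ has measure at most a universal constant $C_0$.
\end{lemma}
\begin{proof}
If $v$ is bad, then $\one_E\circ\ell_v$ has negative variation at least $1$ on $(-1,1)$. By slicing, the measure of the bad set is at most the mass of the negative part of $V\one_E$ over $Q_{R/2}$, which is $\int_{Q_{R/2}}(g-1)_+\ud\mu\le\cE_{Q_{R/2}}(f)$. This is bounded independently of $R$, by Lemma~\ref{lem:DG}(1) and the invariance of the energy under $s_{1/R,1}$.
\end{proof}

\subsection{Nodal domains on comparison surfaces}
For a curve $\gamma\from[\tau_0,\tau_1]\to Q_{R/4}$, we consider the function $\phi_\gamma(s,\tau)=\phi_{\gamma(\tau)}(s)$ on the rectangle $S=[-1,1]\times[\tau_0,\tau_1]$. It is positive on the left side of $S$ and negative on the right side. We use two kinds of piecewise $C^1$ curves.

\begin{defn}
We say that $\gamma$ is \emph{steep} if $\gamma(\tau)=(a(\tau),\tau)$ with $|a'|\le1$. We say that $\gamma$ is an \emph{arch} if $\gamma(\tau)=(\tau,k(\tau))$ and there is an interval $[p-1,p+1]\subset[\tau_0,\tau_1]$ such that $k'(\tau)=p-\tau$ on this interval, $k'\ge1$ to its left, and $k'\le-1$ to its right.
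\end{defn}

\begin{lemma}\label{lem:nodal}
If $\gamma$ is steep or an arch, then every component of $\{\phi_\gamma\ne0\}$ meets $\partial S$.
\end{lemma}
\begin{proof}
Extend $a$ or $k$ to $\R$, keeping the conditions on its derivative, and let
$$w=x-y-a\big(t-\tfrac{y^2}2\big)\qquad\text{or}\qquad w=t-\tfrac{y^2}2-k(x-y),$$
respectively. Then $Vw=0$, and the map $(s,\tau)\mapsto\ell_{\gamma(\tau)}(s)$ identifies $(-1,1)\times\R$ with the surface $\Sigma=\{w=0,\ |y|<1\}$. Let $|y|<1$. In the steep case, $Yw=-1+ya'<0$. For an arch, $Yw=k'(x-y)-y$. This equals $p-x$ when $|x-y-p|\le1$, and it has the sign of $p-x$ in the other two ranges as well.

Suppose that a component $\Omega$ misses $\partial S$. Then $\Omega$ is open in $\R^2$, $\phi_\gamma=0$ on $\partial\Omega$, and $\overline\Omega$ is a compact subset of $\Sigma$. The flip exchanges the signs of $\phi_\gamma$ and reflects $\gamma$ to a curve of the same kind, so we may suppose that $\phi_\gamma<0$ on $\Omega$.

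If $\gamma$ is an arch, then $\Sigma\cap\{x=p\}$ is the segment $\tau=p-s$, which joins the two sides of $S$. On this segment, $\phi_\gamma=f(p,k(p))-s$, so each of its negative points is joined to the right side within $\{\phi_\gamma<0\}$. Hence $\Omega$ misses the segment and lies on one side of $\{x=p\}$.

In either case, after possibly changing the sign of $w$, the set $D=\Pi(\Omega)$ lies in an open set over which $w$ is strictly decreasing in $y\in[-1,1]$. There, $\Sigma$ is the graph of a continuous function with open domain. So $D$ is open and $\partial D\subset\Pi(\partial\Omega)$. Therefore
$$w(v,f(v))>0>w(v,1)\ \text{ for }v\in D,\qquad w(v,f(v))=0\ \text{ for }v\in\partial D.$$
For small $\delta>0$, let $\zeta=\min\{1,(w-\delta)_+\}$ on $D\times(-1,1)$. By the above and the monotonicity of $w$, the function $\zeta\one_E$ is nonzero and its support $K$ is a compact subset of $D\times(-1,1)$. Also, $V\zeta=0$ and $Y\zeta\le0$.

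We compare $E$ with $u=(1-\zeta)\one_E$. We have $\Phi_0(a+b,b)=\Phi_0(a,b)+a+\frac b2$, and the linear terms have the same integral for $u$ and $\one_E$. Thus
$$\int_K\Phi_0(V\one_E,Y\one_E)\le\int_K\Phi_0(Vu,Yu)\le\int_K(1-\zeta)\,\Phi_0(V\one_E,Y\one_E),$$
where the second inequality uses $\Phi_0(0,-\one_EY\zeta)=0$. It follows that $V[\zeta\one_E]=\zeta V\one_E=0$. This is impossible for a nonzero function with compact support.
\end{proof}

\subsection{A winding number}
Suppose that $0$ is bad, and fix $s_-<s_+$ with $\phi_0(s_-)<0<\phi_0(s_+)$. We call $\gamma$ \emph{admissible} if it is steep or an arch, $\tau_0<0<\tau_1$, $\gamma(0)=0$, and both endpoints of $\gamma$ are good.

Let $\gamma$ be admissible. A \emph{negative exit} is a path in $S$ that starts at $(s_-,0)$ and travels in $\{\phi_\gamma<0\}$, either to the right side or to a point $(s,\tau)$ with $\gamma(\tau)$ good. In the second case, it ends with the segment from $(s,\tau)$ to $(1,\tau)$. A \emph{positive exit} is defined in the same way, starting at $(s_+,0)$, traveling in $\{\phi_\gamma>0\}$, and ending on the left side. By Lemma~\ref{lem:nodal}, there are exits of both signs whose final segments, if any, lie in $\partial S$.

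Any negative exit $\alpha_-$ is disjoint from any positive exit $\alpha_+$. Indeed, the definition of a good point gives $\phi_\gamma\le0$ on $\alpha_-$ and $\phi_\gamma\ge0$ on $\alpha_+$, so a common point would lie on both final segments. The line $\ell_{\gamma(\tau)}$ would then have a negative point before a positive one, although $\gamma(\tau)$ is good.

Parametrize both exits by $[0,1]$. The vector $\alpha_-(\xi)-\alpha_+(\xi')$ has a continuous argument $\vartheta(\xi,\xi')$ on $[0,1]^2$ with $\vartheta(0,0)=\pi$. Its first coordinate is positive on the connected set $\{\xi=1\}\cup\{\xi'=1\}$, so there is an integer $n(\gamma)$ such that
$$|\vartheta-2\pi n(\gamma)|<\tfrac\pi2\qquad\text{on }\{\xi=1\}\cup\{\xi'=1\}.$$
Since $\vartheta(1,0)$ depends only on $\alpha_-$ and $\vartheta(0,1)$ depends only on $\alpha_+$, the integer $n(\gamma)$ depends on neither.

\begin{lemma}\label{lem:winding}\leavevmode
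\begin{enumerate}
\item $n$ is constant along any continuous family of admissible curves with a fixed parameter interval and fixed endpoints.
\item Let $\gamma$ and $\gamma'$ be admissible, with $\gamma'=\gamma\circ\rho$ for a continuous strictly monotone map $\rho$ into the domain of $\gamma$. Then $n(\gamma)=n(\gamma')$ if $\rho$ is increasing, and $n(\gamma)=1-n(\gamma')$ if $\rho$ is decreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
Exits whose final segments lie in $\partial S$ remain exits for all nearby curves in the family. This proves (1). For (2), the map $(s,\tau)\mapsto(s,\rho(\tau))$ sends exits for $\gamma'$ to exits for $\gamma$. If $\rho$ is increasing, we interpolate linearly between $\rho$ and the identity. This keeps the two paths disjoint and fixes their starting points and first coordinates, so it preserves $n$. If $\rho$ is decreasing, we also need the reflection $\tau\mapsto-\tau$, which replaces $\vartheta$ by $2\pi-\vartheta$.
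\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
Choose $N\ge2$ with $N^2>C_0$. We claim that $0$ is good if $R\ge100N$. Suppose not. By Lemma~\ref{lem:few}, there are good points
\begin{align*}
v_1&\in(-4N,-3N)\times(-6N,-5N),& v_2&\in(3N,4N)\times(-6N,-5N),\\
v_3&\in(N,2N)\times(2N,3N),& v_4&\in(-2N,-N)\times(2N,3N),\\
v_5&\in(0,N)\times(-12N,-11N),& v_6&\in(0,N)\times(6N,7N).
\end{align*}
Let $\gamma_1$ and $\gamma_2$ be the polygonal paths $(v_1,0,v_3)$ and $(v_2,0,v_4)$. They are steep and admissible. So are their extensions $(v_5,v_1,0,v_3,v_6)$ and $(v_5,v_2,0,v_4,v_6)$, and so is every convex combination of these two extensions. By Lemma~\ref{lem:winding},
\begin{equation}\label{eq:same}
n(\gamma_1)=n(\gamma_2).
\end{equation}

Next, we build a family of arches from $v_1$ to $v_2$. For $P\in V_0$, the \emph{cap} with vertex $P$ is the curve $\{P-(\sigma,\frac{\sigma^2}2):|\sigma|\le1\}$. We move the cap in three stages.
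\begin{enumerate}
\item The left end of the cap moves straight from $v_3$ to $0$. We join it to $0$ and then to $v_1$ by segments, and we join the right end to $v_2$ by a segment.
\item The vertex is $(\sigma,\frac{\sigma^2}2)$, where $\sigma$ goes from $1$ to $-1$, so the cap passes through $0$. We join its ends to $v_1$ and $v_2$ by segments.
\item The right end moves straight from $0$ to $v_4$. We join it to $0$ and then to $v_2$, and we join the left end to $v_1$.
\end{enumerate}
Each segment ending at $v_1$ or $v_2$ descends by at least $5N-\frac12$ and moves outward by a positive amount that is at most $4N$. The other segments lie in $[0,v_3]$ or $[v_4,0]$. Thus these curves, parametrized by $x$, form a continuous family of admissible arches. The first contains $\gamma_1$ with the same orientation, and the last contains $\gamma_2$ with the opposite orientation. By Lemma~\ref{lem:winding}, $n(\gamma_1)=1-n(\gamma_2)$. With \eqref{eq:same}, this gives $n(\gamma_1)=\frac12$, a contradiction.

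Now let $R=100N+2$. By translation, every $v\in Q_2$ is good. Since $|\Gamma_f|=0$, the zero set of $\phi_v$ is null for almost every $v$, and then $\one_E\circ\ell_v$ agrees almost everywhere with a nondecreasing function. Hence $(1-g)Y\one_E=V\one_E\ge0$ on $Q_1\times(-1,1)$, i.e., $g\le1$ almost everywhere on $Q_1$.
\end{proof}

\section{Regularity and harmonic approximation}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By passing to relatively compact subsets of $U$, we may suppose that $f$ is bounded. Proposition~\ref{prop:nogap} shows that (c) implies (a), and (b) clearly implies (a).

Assume (a). By Corollary~\ref{cor:continuous}, we may take $f$ to be continuous. Suppose that $|f|\le h$ on $(-a,a)\times(-b,b)\subset U$, and let $m=\min\{a,\frac b{2h}\}$. The automorphism $s_{2R/m,\,1/(2h)}$ sends $\Gamma_f^+$ to a $0$--minimizer of height at most $\frac12$ and multiplies the intrinsic gradient by $\frac{m}{4hR}$. It sends each point of the half-size rectangle to the center of a translate of $Q_R$ contained in the new domain. Proposition~\ref{prop:gradient}, applied to this graph and its image under $s_{-1,1}$, gives $|\nabla_ff|\le4hR/m$ there. This proves \eqref{eq:gradient}. By translation, $\nabla_ff\in L_\infty^{\mathrm{loc}}(U)$, so $f$ is intrinsic Lipschitz and (c) holds.

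It remains to deduce (b). Suppose that $f'=f$ outside $K$ and $\cE_K(f')=\cE_K(f)$. By \eqref{eq:lattice} and minimality, $f_1=\min\{f,f'\}$ and $f_2=\max\{f,f'\}$ have the same energy as $f$ on $K$. So they satisfy (a), and hence (c). Let $g_j=\nabla_{f_j}f_j$ and let $w\in C_c^\infty(U)$ equal $x^3/6$ near $K$. Subtracting the identities \eqref{eq:fvf} for $f_1$ and $f_2$, we find
$$0=\int_Ux\cdot(g_2-g_1)\ud\mu=-\int_U(f_2-f_1)\ud\mu.$$
Thus $f_1=f_2$ and $f'=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Proposition~\ref{prop:closed}, a subsequence converges to a $0$--minimizer $\Gamma_f^+$. By Theorem~\ref{thm:reg}, $f$ is intrinsic Lipschitz and energy-minimizing, and by Corollary~\ref{cor:uniform}, the convergence is locally uniform. Since $E_i$ has bounded height, $Y\one_{E_i}(D\times\R)=\mu(D)$. The expansion of the perimeter then follows from \eqref{eq:stretch} and the convergence of measures in Proposition~\ref{prop:closed}.

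(2) Let $K=\overline{U'}$, choose an open set $U''$ with $K\subset U''\Subset U$, and let $h=\sup_{U''}|f|$. By compactness and semicontinuity, there is a set $E_\epsilon$ that minimizes $F_\epsilon(\,\cdot\,;U'')$ among subsets of $U''\times\R$ that have height at most $h$ and agree with $\Gamma_f^+$ outside $K\times\R$. By truncation, $E_\epsilon$ is an $\epsilon$--minimizer in $U'\times\R$. Moreover,
$$F_\epsilon(E_\epsilon;U'')\le F_\epsilon(\Gamma_f^+;U'')\le\cE_{U''}(f).$$
Any subsequential limit as $\epsilon\to0$ is therefore an epigraph $\Gamma^+_{f'}$ with $f'=f$ outside $K$ and $\cE_K(f')\le\cE_K(f)$. By Theorem~\ref{thm:reg}(b), $f'=f$. Hence $E_\epsilon\to\Gamma_f^+$ in $L_1^{\mathrm{loc}}$, and Corollary~\ref{cor:uniform} completes the proof.
\end{proof}

\section{Minimizers with small excess}\label{sec:excess}

\subsection{A creased limit}
We construct the example in Theorem~\ref{thm:example} by pinning a surface to the level $y=0$ on a periodic row of tiny rectangles. We first show that pinning it near one point costs arbitrarily little.

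\begin{lemma}\label{lem:spike}
For every $\delta>0$, there is a smooth $f\from V_0\to[0,1]$ that vanishes near $0$, equals $1$ outside $Q_\delta$, and has energy less than $\delta$.
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty(Q_1;[0,1])$ equal $1$ near $0$. For $a\in\R$ and $\omega,\rho>0$, the function
$$a-\omega\,\psi\Big(\frac x\rho,\frac{t-ax}{\rho\omega}\Big)$$
has intrinsic gradient $\frac\omega\rho(\psi\,\partial_2\psi-\partial_1\psi)$, supported on a set of measure at most $4\rho^2\omega$. Its energy is therefore at most $C\omega^3$. Take $\omega=\frac1N$ and nest these functions for $a=1,1-\omega,\dots,\omega$, choosing each $\rho$ so small that the new bump lies in the plateau of the previous one. The total energy is at most $CN^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For $p>0$ and $\rho,\sigma\in(0,\frac12]$, let
$$H=\{(x,t):|x|<\rho,\ \dist(t,p\Z)<\sigma p\}.$$
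Let $\cC(p,\rho,\sigma)$ be the class of sets $E$ of locally finite perimeter that are $p$--periodic in $t$, agree with $\{y>1\}$ on $\{|x|>1\}$, and satisfy
$$\{y>1\}\cup\big(H\times(0,\tfrac14)\big)\subset E\subset\{y>0\}.$$
The \emph{mean $\epsilon$--energy} of $E$ is $p^{-1}F_\epsilon(E;\{0\le t<p\})$. For every $\epsilon\in[0,1]$, it attains a finite minimum on the class. Since $F_\epsilon\le F_0$, the minimizers subconverge as $\epsilon\to0$ to a minimizer for $\epsilon=0$.

Any such minimizer $E$ is an $\epsilon$--minimizer in $W=\{|x|<1,\ y>\frac14\}$. This is a familiar averaging argument for plane-like minimizers (compare \cite{CT}). Let $G$ agree with $E$ outside a compact $K\subset W$; by truncation, we may suppose that $G\supset\{y>1\}$. For large $N$, repeat this modification with period $Np$, and average the characteristic functions of its $N$ translates by multiples of $p$. The result is a $p$--periodic function whose level sets lie in the class. Its mean energy exceeds that of $E$ by at most $(F_\epsilon(G;K)-F_\epsilon(E;K))/(Np)$, so by coarea, this number is nonnegative.

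\emph{Choice of parameters.} Fix $0<c_0\le\frac1{32}$. For $n\ge2$, let $e_n(\rho,\sigma)$ be the infimum of the mean $0$--energy over all classes $\cC(p,\rho,\sigma)$ with $p\le\frac1n$. By Lemma~\ref{lem:spike}, $e_n(\rho,\rho)\to0$ as $\rho\to0$. Taking the union of the translates of a set by $\pm\sigma p$ and using \eqref{eq:lattice}, we get $e_n(\rho,2\sigma)\le2e_n(\rho,\sigma)$.

If $\Gamma_f^+$ is a member of the class with finite energy and $\bar f(x)$ is the average of $f$ in $t$, then $\bar f'$ is the average of $\nabla_ff$. Hence the mean energy is at least $\frac12\int(\bar f')^2\ud x$. When $\sigma=\frac12$, we have $\bar f(0)=0$ and $\bar f(\pm1)=1$, so $e_n(\rho,\frac12)\ge1$. We can therefore choose powers of two $\rho_n\le\frac1n$ and $\sigma_n$ such that
$$c_0\le e_n(\rho_n,\sigma_n)\le2c_0.$$

Choose $p_n\le\frac1n$ for which the minimum is within $\frac1n$ of $e_n(\rho_n,\sigma_n)$. Let $\Gamma_{f_n}^+$ be a minimizer in $\cC(p_n,\rho_n,\sigma_n)$ that is a limit of minimizers with $\epsilon\to0$. After passing to a subsequence, $e_n(\rho_n,\sigma_n)\to e\in[c_0,2c_0]$ and $f_n\to f$ in $L_1^{\mathrm{loc}}$. Since $p_n\to0$, $f$ depends only on $x$, and $\bar f_n\to f$ weakly in $H^1(-1,1)$. Thus $f(\pm1)=1$ and $\frac12\int(f')^2\le e$.

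\emph{The limit has a crease.} Let $0<\lambda\le1$, and let $A(x)$ be a smooth function that vanishes near $0$ and satisfies $A'=1-\lambda$ for $|x|\ge1$. The map
$$(x,t,y)\mapsto\big(x,\ \lambda t+A(x),\ \lambda y+A'(x)\big)$$
has constant Jacobian and sends $X$ to $X+A''Y$ and $Y$ to $\lambda Y$. So it sends a graph with intrinsic gradient $g$ to one with intrinsic gradient $\lambda g+A''$. For large $n$, the image of $\Gamma^+_{f_n}$, truncated at $y=0$ and $y=1$, lies in $\cC(\lambda p_n,\rho_n,\sigma_n)$. Its mean energy is thus at least $e_n(\rho_n,\sigma_n)$. Letting $n\to\infty$ and writing $u=A'$, we get
\begin{equation}\label{eq:flux}
e\le\lambda^2e+\lambda\int_{-1}^1f'u'\ud x+\frac12\int_{-1}^1(u')^2\ud x.
\end{equation}
By density, this holds for all $u\in H^1(-1,1)$ with $u(0)=0$ and $u(\pm1)=1-\lambda$. The case $\lambda=1$ shows that $f$ is affine on $[-1,0]$ and on $[0,1]$. So $f=1-\theta+\theta|x|$ on $[-1,1]$, with $\theta^2\le e$. Now take $u=(1-\lambda)|x|$ in \eqref{eq:flux}, divide by $1-\lambda$, and let $\lambda\to1$. This gives $e\le\theta$, so $0<\theta\le\frac14$.

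\emph{Conclusion.} By a diagonal argument, there are positive $\epsilon_n\to0$ and minimizers $E_n$ of the mean $\epsilon_n$--energy in $\cC(p_n,\rho_n,\sigma_n)$ that converge to $\Gamma_f^+$. Their mean energies are at most $2c_0+\frac1n$. The ball $B$ of radius $\frac14$ around $(0,0,1-\theta)$ lies in $W\cap\{|t|<1\}$. So $E_n$ is an $\epsilon_n$--minimizer in $B$, and for large $n$,
$$\Exc_B(E_n,Y)=128F_1(E_n;B)\le128F_{\epsilon_n}(E_n;B)\le Cc_0,$$
with $C$ universal. Choose $c_0$ so that $Cc_0<c$, translate the center of $B$ to $\mathbf0$, and apply $s_{4k,4k}$. These maps preserve $\epsilon$--minimality and excess, and the limit becomes $\{y>\theta|x|\}$ in $B(\mathbf0,k)$. For the function $\theta|x|$, the left side of \eqref{eq:fvf} is $-2\theta\int\partial_xw(0,t)\ud t$. This is nonzero for suitable $w$ supported arbitrarily near $0$.
\end{proof}

\subsection{The height estimate}
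Let $Q(p,\rho)=p\cdot(Q_\rho\times(-1,1))$. We call $p\in\partial E$ \emph{$\rho$--flat} if $\{y>\frac12\}\subset p^{-1}E\subset\{y>-\frac12\}$ in $Q_\rho\times(-1,1)$. Flatness passes from one scale to the next.

\begin{lemma}\label{lem:double}
There are $M\ge4$ and $c>0$ with the following property. Let $\rho\ge\epsilon>0$ and $p\in\partial E$. Suppose that $E$ is an $\epsilon$--minimizer in $W'=p\cdot(Q_{M\rho}\times(-3,3))$ and $F_\epsilon(E;W')\le c$. If $\rho=\epsilon$, or if every point of $\partial E\cap Q(p,2\rho)$ is $\rho$--flat, then $p$ is $2\rho$--flat.
\end{lemma}
\begin{proof}
After translating and applying $s_{1/\rho,1}$, which replaces $\epsilon$ by $\epsilon/\rho$, we may take $p=\mathbf0$ and $\rho=1$. Suppose that $E_j$ is a counterexample with $M=j$ and $c=\frac1j$. By compactness and Lemma~\ref{lem:liouville}, a subsequence converges in $V_0\times(-3,3)$ to some $\{y>a\}$.

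Let $q_j\in\partial E_j\cap Q(\mathbf0,2)$ and $\delta\in(0,1)$. The sets
$$E_j\cap\{y<y(q_j)+\delta\}\qquad\text{and}\qquad\{y>y(q_j)-\delta\}\setminus E_j$$
each meet $Q(q_j,1)$ in measure at least some $\beta(\delta)>0$. When $\epsilon=1$, this is the density estimate for perimeter minimizers. When $q_j$ is $1$--flat, it follows from Lemma~\ref{lem:DG}(2), applied to $q_j^{-1}E_j$ and its flip, because otherwise $q_j\notin\partial E_j$. Passing to the limit, we find that $y(q_j)\to a$. The choice $q_j=\mathbf0$ shows that $a=0$. So $\partial E_j\cap Q(\mathbf0,2)\subset\{|y|<\frac12\}$ for large $j$. Since $E_j\to\{y>0\}$, the point $\mathbf0$ is $2$--flat for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $c$ and $M$ be as in Lemma~\ref{lem:double}. By \eqref{eq:stretch}, $F_\epsilon(E;W)\le c$. Let $\rho_j=2^j\epsilon$ and choose $J\ge1$ so that $2\le\rho_J<4$. Define $P_J=\{\mathbf0\}$ and
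$$P_{j-1}=\partial E\cap\bigcup_{p\in P_j}Q(p,\rho_j)\qquad\text{for }j=J,\dots,2.$$
By the group law, points of $P_j$ satisfy $|y|\le J-j$ and
$$|x|,|t|\le\sum_{i=j+1}^J\rho_i(J-i+1)\le16.$$
Since $\rho_{j-1}(J-j+1)\le2$, the boxes $p\cdot(Q_{M\rho_{j-1}}\times(-3,3))$ with $p\in P_j$ all lie in $Q_{16+2M}\times(-J-3,J+3)$. This is contained in $W$ when $k$ is a large enough constant. By Lemma~\ref{lem:double} and induction on $j\ge1$, every point of $P_j$ is $\rho_j$--flat. In particular, $\mathbf0$ is $\rho_J$--flat, and hence $1$--flat.
\end{proof}

\end{document}
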